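\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
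\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\aut}{{\mathfrak{aut}}}
\newcommand{\wS}{\widehat S}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\title[Tanaka prolongations and Euler-symmetric varieties]{Tanaka prolongations and \\ Euler-symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which projective varieties have a nonzero prolongation when the ambient vector space is replaced by a graded nilpotent Lie algebra. In the commutative case, the nonsingular ones form a short list, due to Fu and Hwang. We prove that a variety with generically finite Gauss map has an effective Tanaka prolongation over an algebra of depth at most $\mu$ if and only if it is Euler-symmetric of rank at most $\mu+1$. The simple Lie algebras in these prolongations are governed by the finite type subdiagrams of a Kac--Moody diagram attached to the variety. As a consequence, the nonlinear nonsingular Euler-symmetric varieties are exactly the nonlinear nonsingular varieties of minimal rational tangents of those bracket-generating families which admit a vector field with a double zero along the minimal rational curves through a general point.
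\end{abstract}

\maketitle

\section{Introduction}

Varieties are complex and irreducible, and $\BP V$ is the space of lines in a vector space $V$. Throughout, $S\subset\BP V$ denotes a projective variety of positive dimension which spans $\BP V$ and whose Gauss map is generically finite. The last condition holds for every nonsingular nonlinear $S$ (see \cite{Za}). The affine cone over $S$ is $\wS\subset V$.

\medskip
We begin with the commutative theory that serves as our model.

\begin{definition}\label{d.classical}
Let $\aut(\wS)\subset{\rm End}(V)$ be the Lie algebra of the group of linear automorphisms of $\wS$, and let $\fu$ be the Lie algebra of the unipotent radical of this group.
\begin{itemize}
\item[(i)] A {\em prolongation} of $\aut(\wS)$ is a linear map $A:V\to\aut(\wS)$, $v\mapsto A_v$, with $A_uv=A_vu$ for all $u,v\in V$.
\item[(ii)] The variety $S$ is {\em Euler-symmetric} (\cite{FH20}) if a general point $s\in S$ is fixed by a subgroup $\C^*\subset{\rm PGL}(V)$ which preserves $S$ and acts on $T_sS$ by nontrivial homotheties. Its {\em rank} is the largest $k$ for which the $k$-th fundamental form at a general point is nonzero.
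\end{itemize}
\end{definition}

The first assertion below is due to Hwang and Mok \cite{HM05}, and the second to Fu and Hwang \cite{FH12,FH18}.

\begin{theorem}\label{t.classical}
If $S$ is nonsingular and $\aut(\wS)$ has a nonzero prolongation, then $S$ is Euler-symmetric. Up to a biregular projection, it is a linear section of ${\rm Gr}(2,5)$ or of the spinor tenfold, or the variety of minimal rational tangents of an irreducible Hermitian symmetric space or of a (possibly odd) symplectic Grassmannian.
\end{theorem}

Theorem \ref{t.classical} controls the vector fields on a uniruled manifold whose minimal rational tangents span the tangent space. When they span a proper distribution, as they do on adjoint varieties of non-symplectic type, the tangent space has to be replaced by the symbol algebra of the distribution, and prolongations by Tanaka prolongations. Fu and Hwang \cite{FH26} have recently extended the theory of fundamental forms in this direction, to Heisenberg algebras, using Yamaguchi's computation \cite{Ya} of the Tanaka prolongations of graded simple Lie algebras. Other examples were computed by Hong and Kim \cite{HK} for horospherical varieties.

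\medskip
This paper gives the noncommutative version of Theorem \ref{t.classical}, for all symbol algebras at once.

\begin{definition}\label{d.Tanaka}
A {\em Carnot algebra on $V$ of depth $\mu$} is a graded Lie algebra $\fn=\fn_{-1}\oplus\cdots\oplus\fn_{-\mu}$ generated by $\fn_{-1}=V$, with $\fn_{-\mu}\neq0$.
\begin{itemize}
\item[(i)] It is {\em adapted} to $S$ if $[u,T_u\wS]=0$ for every nonsingular point $u\in\wS$.
\item[(ii)] Let $\fg_0$ be the algebra of graded derivations of $\fn$ whose restrictions to $V$ lie in $\aut(\wS)$. The {\em Tanaka prolongation} $\fg(\fn,S)=\oplus_k\fg_k$ is the largest graded Lie algebra with nonpositive part $\fn\oplus\fg_0$ in which no nonzero element of positive degree commutes with $V$ (see \cite{Ta,Ya}).
\item[(iii)] An element $A\in\fg_1$ is {\em effective} if $[[A,u],u]\neq0$ for some $u\in\wS$.
\end{itemize}
\end{definition}

Symbol algebras arising from minimal rational curves are always adapted (\cite[Proposition 10]{HM98}). An element of $\fg_1$ is a vector field on the group $\exp\fn$, and it is effective when it is not identically zero on all the lines $\exp(\C u)$, $u\in\wS$. In Theorem \ref{t.classical}, being Euler-symmetric is very far from sufficient. In the noncommutative setting it is the exact answer.

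\begin{theorem}\label{t.main}
For $\mu\geq1$, the following are equivalent.
\begin{itemize}
\item[(i)] There is a Carnot algebra $\fn$ of depth at most $\mu$, adapted to $S$, such that $\fg(\fn,S)$ contains an effective element.
\item[(ii)] The variety $S$ is Euler-symmetric of rank at most $\mu+1$.
\end{itemize}
\end{theorem}

Euler-symmetric varieties are classified by symbol systems (\cite{FH20}). The nonsingular ones include the blow-ups of $\BP^p$ along arbitrary submanifolds of a hyperplane, so there can be no list like that of Theorem \ref{t.classical}. Nevertheless, the effective part of a prolongation can be read off from a diagram.

\begin{definition}\label{d.diagram}
Let $S$ be Euler-symmetric. We see in Notation \ref{n.Levi} that its image in $\BP(V/\fu V)$ is a product $S_1\times\cdots\times S_k$, $k\geq0$, of irreducible Hermitian symmetric spaces, embedded by a line bundle $\sO(d_1,\ldots,d_k)$. Take the union of the Dynkin diagrams of the groups $\Aut(S_i)$, and let $\alpha_i$ be the node defining $S_i$. The diagram $\Gamma(S)$ is obtained by adding a node $\alpha_0$, joined only to the nodes $\alpha_i$, with
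$$\langle\alpha_i,\alpha_0^\vee\rangle=-1,\qquad\langle\alpha_0,\alpha_i^\vee\rangle=-d_i.$$
A full subdiagram $\Gamma\subset\Gamma(S)$ is {\em admissible} if it is connected, of finite type, and contains $\alpha_0$. We write $\fl(\Gamma)$ for its simple Lie algebra, graded by the coefficient of $\alpha_0$.
\end{definition}

\begin{theorem}\label{t.simple}
Let $S$ be Euler-symmetric.
\begin{itemize}
\item[(i)] If $\fn$ is adapted to $S$ and $\fg(\fn,S)$ contains an effective element, then $\fg(\fn,S)=\fl(\Gamma)\ltimes\fj$ for an admissible subdiagram $\Gamma$ and a graded ideal $\fj$. The elements of $\fg_1$ which are not effective are those of $\fj_1$.
\item[(ii)] For every admissible $\Gamma$, there is an $\fn$ adapted to $S$ such that $\fl(\Gamma)$ is a graded subalgebra of $\fg(\fn,S)$.
\end{itemize}
\end{theorem}

For example, the largest algebra $\fl(\Gamma)$ for a rational normal curve is of type $B_2$ in degree $2$, of type $G_2$ in degree $3$, and of type $A_1$ in higher degrees. For ${\rm Gr}(3,9)$, the diagram is the affine diagram of $E_8$.

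We can also dispense with effectivity.

\begin{theorem}\label{t.all}
There is an $\fn$ adapted to $S$ with $\fg_1\neq0$ if and only if $S$ is Euler-symmetric or there is a nonzero linear map $A:V\to\fu$ with $A_u(T_u\wS)=0$ for general $u\in\wS$. In particular, when $\fu=0$, such an $\fn$ exists if and only if $S$ is an equivariantly embedded Hermitian symmetric space.
\end{theorem}

These results have a global counterpart. Let $\sK$ be a family of minimal rational curves on a projective manifold $X$, that is, a component of the space of rational curves whose members through a general point $x$ form a nonempty projective scheme $\sK_x$. Let $\sC_x\subset\BP T_xX$ be the variety of minimal rational tangents, and let $D_x\subset T_xX$ be its span. We say that $\sK$ has {\em depth $\mu$} if the distribution $D$ is bracket-generating and its symbol algebra at $x$ has depth $\mu$. Let $\ff^1_x$ be the space of vector fields on $X$ which vanish at $x$ and whose linear part annihilates $D_x$. Such a field is {\em effective} if it is not identically zero on some member of $\sK_x$.

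\begin{theorem}\label{t.global}
\begin{itemize}
\item[(i)] Let $\sK$ have depth $\mu$. Assume that, for general $x$, the variety $\sC_x$ is irreducible, nonsingular and nonlinear, and that $\ff^1_x$ contains an effective element. Then $\sC_x\subset\BP D_x$ is Euler-symmetric of rank at most $\mu+1$. The elements of $\ff^1_x$ which are not effective form a subspace of codimension at most $\dim D_x$. If equality holds, then $X$ is the rational homogeneous space associated to a long simple root.
\item[(ii)] Conversely, let $S$ be nonsingular and Euler-symmetric of rank $r$. Then there is a projective manifold with a family $\sK$ of depth $r-1$ such that, for general $x$, the variety $\sC_x\subset\BP D_x$ is isomorphic to $S\subset\BP V$ and $\ff^1_x$ contains an effective element. A general member of $\sK$ is an orbit of an action of ${\rm SL}_2$.
\end{itemize}
\end{theorem}

The manifolds in (ii) are produced by a resolution of singularities, and we have no control on their Picard numbers. We do not classify those of Picard number one, where much more rigidity is to be expected, as in the classification of Fano contact manifolds (see \cite{Fu}).

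\medskip
The implication (i)$\Rightarrow$(ii) of Theorem \ref{t.main} starts from an argument of Hwang and Mok, which we combine with the representation theory of $\fsl_2$. The main point of the converse is that the Carnot algebra is not given in advance. We first construct the would-be prolongation from the symbol system of $S$, and then let it determine the Carnot algebra by Kac's construction of minimal graded Lie algebras. This is prepared in Section \ref{s.prelim} and carried out in Section \ref{s.Euler}.

Theorem \ref{t.simple} is proved in Section \ref{s.simple}. For homogeneous $S$ with $\Gamma(S)$ of finite type, adding a node is the familiar procedure that underlies \cite{LM}. The work here lies in the nonreductive part of $\aut(\wS)$, which has to be shown to generate only a finite-dimensional algebra. Theorem \ref{t.all} is proved in Section \ref{s.noneff}.

Theorem \ref{t.global} is proved in Section \ref{s.curves}. It uses a partial compactification of $\exp\fn$ of the kind constructed by Hwang \cite{Hw} in depth two.

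\section{Preliminaries on prolongations and local Lie algebras}\label{s.prelim}

\begin{notation}\label{n.A}
Write $\fa=\aut(\wS)$ and $T_u=T_u\wS$, so that $\fa u\subset T_u$. Put
$$\sA=\{A\in\Hom(V,\fa)\mid A_uv=A_vu\ \mbox{ for general }u\in\wS\mbox{ and all }v\in T_u\}.$$
This is an $\fa$-module under $(\xi\cdot A)_v=[\xi,A_v]-A_{\xi v}$. If $\fn$ is adapted to $S$, we regard $\fg_0$ as a subalgebra of $\fa$. For $A\in\fg_1$, set $A_v=[A,v]$. Since $[A,[u,v]]=A_uv-A_vu$, this embeds $\fg_1$ in $\sA$.
\end{notation}

The next lemma is the argument from \cite{HM05} mentioned above. It needs the symmetry of $A$ only along tangent lines.

\begin{lemma}\label{l.lambda}
For $A\in\sA$, there is a rational function $\lambda$ on $\wS$ such that
$$A_uu=\lambda(u)u,\qquad 2A_uv=\lambda(u)v+{\rm d}\lambda(v)\,u$$
for general $u\in\wS$ and all $v\in T_u$.
\end{lemma}

\begin{proof}
For $v\in T_u$ we have $A_uv=A_vu\in T_u$. Hence the Gauss map is constant on the orbit of $[u]$ under $\exp(\C A_u)$, and this orbit is a point. This gives the first equality. The second is its derivative in the direction $v$.
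\end{proof}

\begin{lemma}\label{l.finite}
The Lie algebra $\fg(\fn,S)$ is finite-dimensional.
\end{lemma}

\begin{proof}
By \cite[Theorem 11.1 and Corollary 2]{Ta}, it suffices that the subalgebra of $\fg_0$ acting trivially on $[\fn,\fn]$ be of finite type in ${\rm End}(V)$. A complex linear Lie algebra without elements of rank one is of finite type (\cite{GQS}). If $\fa$ had an element of rank one, with image $\C a$, then $a\in T_u$ for general $u$. Then $S$ would be a cone with vertex $[a]$, contrary to the assumption on the Gauss map.
\end{proof}

\begin{definition}\label{d.local}
Let $\fb\subset\fa$ be a subalgebra and let $B\subset\sA\cap\Hom(V,\fb)$ be a $\fb$-submodule. Place $V,\fb,B$ in degrees $-1,0,1$. The action of $\fb$ and the rule $[A,v]=A_v$ make $V\oplus\fb\oplus B$ a local Lie algebra. By \cite[Proposition 4]{Ka}, there is a graded Lie algebra $\fq=\fq(\fb,B)$ which has this local part, is generated by it, and has no nonzero graded ideal meeting it trivially. The subalgebras $\fq_{<0}$ and $\fq_{>0}$ are generated by $V$ and $B$ respectively.

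A {\em finite filtration} of the local part is a decreasing sequence of graded subspaces $F^j$, $j\geq0$, such that $F^0$ is the whole local part, $F^c=0$ for some $c$, and $[F^i,F^j]\subset F^{i+j}$ for all brackets of degree $-1$, $0$ or $1$.
\end{definition}

\begin{lemma}\label{l.local}
In Definition \ref{d.local}, the following hold.
\begin{itemize}
\item[(i)] Let $x\in\fq_k$. If $k\geq0$ and $[x,V]=0$, or if $k\leq-2$ and $[x,B]=0$, then $x=0$. In particular, $[u,T_u]=0$ for nonsingular $u\in\wS$.
\item[(ii)] If $\fn=\fq_{<0}$ is finite-dimensional, then it is a Carnot algebra adapted to $S$, and $\fq$ is a graded subalgebra of $\fg(\fn,S)$.
\item[(iii)] For any finite filtration of the local part, the ideal of $\fq$ generated by $F^1$ is nilpotent.
\end{itemize}
\end{lemma}

\begin{proof}
For $k=0,1$, assertion (i) holds by definition. In the other cases, the Poincar\'e--Birkhoff--Witt theorem shows that the ideal generated by $x$ lies in degrees $\geq2$, or in degrees $\leq-2$, so it is zero. Since $B\subset\sA$, this applies to $x=[u,v]$ with $v\in T_u$. Assertion (ii) follows from (i) and the universal property of the Tanaka prolongation.

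For (iii), consider the local subalgebra $L=\oplus_jF^jt^j$ of $\fq[t]$. By the Jacobi identity, the sum of $L_0$ and of the two subalgebras generated by $L_1$ and $L_{-1}$ is closed under brackets. Thus the subalgebra generated by $L$ has local part $L$. Write this subalgebra as $\oplus_j\fq^jt^j$. Then $\fq^0=\fq$ and $[\fq^i,\fq^j]\subset\fq^{i+j}$, and $\fq^j$ is a graded ideal with local part $F^j$. Therefore $\fq^c=0$, and $\fq^1$ is nilpotent.
\end{proof}

\begin{remark}\label{r.filtration}
Suppose that $V$ and $\fb$ have finite decreasing filtrations compatible with the bracket of $\fb$ and with its action on $V$. Put
$$F^jB=\{A\in B\mid A(F^iV)\subset F^{i+j}\fb\mbox{ for all }i\}.$$
Then $F^i\fb\cdot F^jB\subset F^{i+j}B$. So we obtain a finite filtration of the local part as soon as $F^0B$ contains generators of the module $B$.
\end{remark}

\section{Euler elements and effective prolongations}\label{s.Euler}

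\begin{definition}\label{d.Euler}
An {\em Euler element} at a nonsingular point $u\in\wS$ is a semisimple element $h\in\fa$ such that $hu=-2u$ and $h$ acts by $-1$ on $T_u/\C u$. We denote by $V^{(k)}$ the eigenspace of $h$ with eigenvalue $k-2$. For an $\ad h$-stable subspace $\fb\subset\fa$, we denote by $\fb^{(j)}$ the eigenspace of $\ad h$ with eigenvalue $j$. Eigenvalues of $h$ and $\ad h$ are called {\em weights}.
\end{definition}

An Euler element acts as the identity on $T_{[u]}S$. Filtering $V^*$ by the order of vanishing on $S$ at $[u]$, we see that $V=\oplus_{k\geq0}V^{(k)}$ and that $V^{(k)}$ is dual to the $k$-th fundamental form. In particular,
$$V^{(0)}=\C u,\qquad V^{(0)}\oplus V^{(1)}=T_u,$$
and $h$ generates a subgroup $\C^*$. As $\fa$ contains the scalars, $S$ is Euler-symmetric if and only if there is an Euler element at a general point.

\begin{lemma}\label{l.W}
Let $S$ be Euler-symmetric and let $h$ be an Euler element at a general point $u$. Then $\fa^{(j)}=0$ for $j\geq2$, the subalgebra $W:=\fa^{(1)}$ is abelian, the map $w\mapsto wu$ is an isomorphism $W\to V^{(1)}$, and $V^{(k)}=W^ku$.
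\end{lemma}

\begin{proof}
An invariant rational function on $S$ is constant near a general point, because the Euler element there contracts a neighborhood. So $[u]$ lies in an open orbit, by Rosenlicht's theorem. This gives $\fa u=T_u$ and $Wu=V^{(1)}$. In local coordinates at $[u]$ which linearize $h$, an element of $\fa^{(j)}$ is a vector field whose coefficients are homogeneous of degree $1-j$. It is therefore zero for $j\geq2$ and constant for $j=1$. Finally, $\exp(W)[u]$ is dense in $S$, so it spans $\BP V$.
\end{proof}

\begin{notation}\label{n.Levi}
In Lemma \ref{l.W}, choose a Levi decomposition $\fa=\fm\oplus\fu$ with $h\in\fm$. Since $\fm$ is reductive, $\fm=\fm^{(-1)}\oplus\fm^{(0)}\oplus\fm^{(1)}$. Choose a Cartan subalgebra $\ft\ni h$ of $\fm$ and positive roots which are nonpositive on $h$. Then $u$ is a highest weight vector. The irreducible $\fm$-module that it generates maps isomorphically onto $V/\fu V$, because $u$ generates $V$ over $\fa$. So the image of $S$ in $\BP(V/\fu V)$ is the orbit of the highest weight line. It is the product of the Hermitian symmetric spaces given by the simple ideals of $\fm$ not centralized by $h$, and the nodes defining the factors are the simple roots with $\alpha(h)=-1$.

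Thus $\Gamma(S)$ consists of the simple roots $\alpha$ of these ideals and a node $\alpha_0$, where $\langle\alpha,\alpha_0^\vee\rangle=\alpha(h)$, and where $-\langle\alpha_0,\alpha^\vee\rangle$ is the eigenvalue of $\alpha^\vee$ on $u$.
\end{notation}

\begin{lemma}\label{l.e}
In Lemma \ref{l.W}, define $e\in\Hom(V,\fa)$ by
$$e_u=h,\qquad e_{wu}=-w\quad(w\in W),\qquad e(V^{(k)})=0\quad(k\geq2).$$
Then $e\in\sA$ and $W\cdot e=0$. If $\xi\in\fa^{(0)}$ and $\xi u=\chi u$, then $\xi\cdot e=-\chi e$.
\end{lemma}

\begin{proof}
For $w\in W$, we have $(w\cdot e)_u=[w,h]+w=0$, and $w\cdot e$ vanishes on $V^{(k)}$ for $k\geq1$ because $W$ is abelian. The condition defining $\sA$ holds at $u$, since $e_u(wu)=-wu=e_{wu}u$. By $W$-invariance, it holds on the dense set $\C^*\exp(W)u$. For $\xi$ as in the statement,
$$(\xi\cdot e)_u=-\chi h,\qquad(\xi\cdot e)_{wu}=-[\xi,w]-e_{[\xi,w]u+\chi wu}=\chi w,$$
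and $\xi\cdot e$ vanishes on $V^{(k)}$ for $k\geq2$.
\end{proof}

\begin{proposition}\label{p.model}
In Lemma \ref{l.e}, let $r$ be the rank of $S$, and let $\fq=\fq(\C h\oplus W,\C e)$. Then $(e,h,u)$ is an $\fsl_2$-triple in $\fq$, and $\fq=\fsl_2\ltimes\fr$ for a nilpotent graded ideal $\fr$ with
$$\fr\cong(\C^2\otimes W)\oplus\bigoplus_{k=2}^r\Sym^{k-2}\C^2\otimes V^{(k)}$$
as an $\fsl_2$-module. The Carnot algebra $\fq_{<0}$ has depth $r-1$.
\end{proposition}

\begin{proof}
The relations of $\fsl_2$ follow from Lemma \ref{l.e}. The algebra $\fq$ is generated by $e$, $u$ and $W$. The derivations $\ad e$ and $\ad u$ are nilpotent on these generators, because $[e,W]=0$ and $[u,[u,W]]\subset[u,T_u]=0$. So they are locally nilpotent, and $\fq$ is a sum of finite-dimensional $\fsl_2$-modules.

By Lemma \ref{l.local} (i), the kernel of $\ad e$ lies in degrees $\geq-1$. As $\fq_k=0$ for $k\geq2$, this kernel is
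$$\C e\oplus W\oplus V^{(2)}\oplus\cdots\oplus V^{(r)}.$$
These summands have weights $2,1,0,\ldots,r-2$, which gives the decomposition. The module generated by $V^{(k)}$ occupies the degrees from $-1$ to $1-k$, and those generated by $e$ and $W$ lie in degrees $\geq-1$. Since $r\geq2$, the depth is $r-1$.

Finally, the derivation $\ad h-2\deg$ is $0$ on $\fsl_2$, is $1$ on $\C^2\otimes W$, and is $k$ on the module generated by $V^{(k)}$. So the sum $\fr$ of its positive eigenspaces is a nilpotent ideal.
\end{proof}

\begin{lemma}\label{l.triple}
Suppose that $\fn$ is adapted to $S$ and that $\fg=\fg(\fn,S)$ contains an effective element. Then a general $u\in\wS$ belongs to an $\fsl_2$-triple $(e,h,u)$ with $e\in\fg_1$, where $h\in\fg_0$ is an Euler element at $u$.
\end{lemma}

\begin{proof}
Let $A$ be effective. Then $\lambda\neq0$ in Lemma \ref{l.lambda}, and we may rescale $A$ so that $\lambda(u)=-2$. The element $h=[A,u]$ satisfies $[h,u]=-2u$ and acts by $-1$ on $T_u/\C u$. Morozov's lemma (\cite[Chapter III, Lemma 7]{Ja}) says that, in any finite-dimensional Lie algebra, two elements with $[h,u]=-2u$ and $h\in[\fg,u]$ belong to an $\fsl_2$-triple $(e,h,u)$. It applies by Lemma \ref{l.finite}, and we may replace $e$ by its component of degree one. In particular, $h$ is semisimple on $V\subset\fg$.
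\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Assume (ii). By Proposition \ref{p.model} and Lemma \ref{l.local} (ii), the algebra $\fn=\fq_{<0}$ is adapted to $S$, of depth at most $\mu$, and $e\in\fg(\fn,S)$. Since $[[e,u],u]=-2u$, the element $e$ is effective.

Assume (i). By Lemma \ref{l.triple}, the variety $S$ is Euler-symmetric. Let $r$ be its rank. A nonzero $v\in V^{(r)}$ has weight $r-2$ in the finite-dimensional $\fsl_2$-module $\fg$. Hence $(\ad u)^{r-2}v$ is a nonzero element of degree $1-r$, and $r-1\leq\mu$.
\end{proof}

\begin{remark}
Suppose that the symbol system of $S$ consists of a cubic form and its derivatives. Then $\fq_{<0}$ in Proposition \ref{p.model} is a Heisenberg algebra, and $S$ is the Legendrian variety of the cubic. In this case the extra symmetry $e$ has a well-known counterpart in the special geometry of cubic forms (\cite{dWVV}).
\end{remark}

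\section{Simple Lie algebras in Tanaka prolongations}\label{s.simple}

We deduce Theorem \ref{t.simple} from three propositions. In the first two, $\fn$ is adapted to $S$, the algebra $\fg=\fg(\fn,S)$ contains an effective element, and $(e,h,u)$ is a triple as in Lemma \ref{l.triple}.

\begin{proposition}\label{p.Levi}
We have $\fg=\fl\ltimes\fj$, where $\fj$ is a graded ideal and $\fl$ is a simple Lie algebra, graded by one simple root $\alpha_0$ with triple $(e,h,u)$. The element $h$ acts trivially on $\fj/{\rm rad}(\fg)$, and $\fj_1$ is the set of elements of $\fg_1$ which are not effective.
\end{proposition}

\begin{proof}
The triple and the grading generate a reductive group of automorphisms of $\fg$. By Mostow's theorem \cite{Mo}, this group preserves a Levi subalgebra. This subalgebra is graded. It contains the triple, since the quotient of its normalizer by it is solvable. Let $\fl$ be the sum of its nontrivially graded simple ideals, and let $\fj$ be the sum of the other simple ideals and ${\rm rad}(\fg)$. Then $e,h,u\in\fl$, and $h$ acts trivially on $\fj/{\rm rad}(\fg)$.

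The algebra $\fl_{<0}$ is a quotient of $\fn$, so it is generated by $\fl_{-1}$. The $\fl_0$-module $\fl_{-1}$ is a sum of pairwise non-isomorphic irreducible modules spanned by root vectors, one for each simple root of degree one. Their images in $\fg/{\rm rad}(\fg)$ do not depend on $u$. Since $S$ spans $\BP V$ and $u$ is general, $u$ has a nonzero component in each of them.

Choose a Cartan subalgebra of $\fl_0$ containing $h$. It preserves the eigenspace $V^{(0)}=\C u$, so $u$ is a root vector. Hence there is only one summand, and $\fl$ is simple and graded by one simple root $\alpha_0$. Choose the positive roots of $\fl_0$ to be nonpositive on $h$. Then $u$ is the highest weight vector of $\fl_{-1}$, that is, a root vector for $-\alpha_0$. By duality, the elements of weight $2$ in $\fl_1$ form a line. So $e$ is a root vector for $\alpha_0$, and $h=\alpha_0^\vee$.

If $A\in\fj_1$, then $A_v\in[\fg,{\rm rad}(\fg)]$ acts nilpotently for all $v\in V$. Hence $\lambda=0$ in Lemma \ref{l.lambda}. The elements which are not effective thus form a proper $\fg_0$-submodule of $\fg_1$ containing $\fj_1$. It equals $\fj_1$, as $\fl_1$ is irreducible.
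\end{proof}

\begin{proposition}\label{p.subdiagram}
The Dynkin diagram of $\fl$, with its node $\alpha_0$, is an admissible subdiagram of $\Gamma(S)$.
\end{proposition}

\begin{proof}
Put $\fs=[\fl_0,\fl_0]\subset\fa$. Since the diagram of $\fl$ is connected, no simple ideal of $\fs$ is centralized by $h$. Write $h=h'+z$, where $h'\in\fs$ and $z$ centralizes $\fs$. In Notation \ref{n.Levi}, we may choose $\fm$ to contain the reductive algebra $\fs+\C h$.

For $v\in V^{(1)}$, the element $[e,v]\in\fg_0$ has weight $1$ and sends $u$ to $[[e,u],v]=-v$. Thus $W\subset\fg_0$ by Lemma \ref{l.W}. From $\fg_0=\fl_0\oplus\fj_0$ and $\fl_0^{(1)}=\fs^{(1)}\subset\fm$, we get
$$\fm^{(1)}=\fs^{(1)}\oplus\fk^{(1)},\qquad\mbox{where }\fk=\fm\cap\fj_0.$$

We claim that $\fk^{(-1)}=0$. A nonzero $x\in\fk^{(-1)}$ would lie in ${\rm rad}(\fg)$ by Proposition \ref{p.Levi}. The Jacobson--Morozov theorem in $\fm$ gives $y\in\fm^{(1)}\subset\fg_0$ such that $x$ and $y$ generate a copy of $\fsl_2$. This copy would be contained in ${\rm rad}(\fg)$, which is absurd.

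So $h$ has only the weights $0$ and $1$ on the $(\fs+\C h)$-module $\fk$. On an irreducible summand, $h'$ is traceless, so $z$ acts by the mean of the weights. It follows that the eigenvalues of $z$ on $\fk^{(1)}$ are positive. On $\fs^{(1)}$ they are zero.

Now choose $\ft$ to contain a Cartan subalgebra of $\fs+\C h$ through $h$. Choose the positive roots of $\fm$ lexicographically, first by $-h$ and then by $-z$. By the last paragraph, $z$ is nonpositive on all positive roots. Hence the centralizer $\fm^z$ is the Levi subalgebra of a set of simple roots. Its parts of weight $\pm1$ are $\fs^{(\pm1)}$. They generate an ideal of $\fm^z$, and this ideal is $\fs$. Thus $\fs$ is generated by the root vectors of a set of simple roots of $\fm$ and their negatives, lying in ideals not centralized by $h$. In both $\fl$ and $\Gamma(S)$, the Cartan integers between these roots and $\alpha_0$ are given by their values on $h$ and by the action of their coroots on $u$. This proves the proposition.
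\end{proof}

For the converse, we return to Notation \ref{n.Levi} and to the element $e$ of Lemma \ref{l.e}. Let $\Gamma$ be admissible. Let $e_i,f_i\in\fm$ be Chevalley generators for the nodes of $\Gamma$ other than $\alpha_0$, and let $\fs$ be the subalgebra that they generate. Let $\fv$ be the sum of $\fu$ and of the negative root spaces of $\fm$ not contained in $\fs$. Then
$$\fb=\fs+\ft+\fv$$
is a subalgebra of $\fa$ containing $h$ and $W$, and $\fv$ is an ideal of $\fb$ acting nilpotently on $V$. Let $B\subset\sA\cap\Hom(V,\fb)$ be the $\fb$-module generated by $e$.

\begin{proposition}\label{p.existence}
The Lie algebra $\fq=\fq(\fb,B)$ is finite-dimensional and contains $\fl(\Gamma)$ as a graded subalgebra.
\end{proposition}

\begin{proof}
Put $e_0=e$ and $f_0=u$. Then $[e_0,f_0]=h$, and $[e_i,f_0]=0$ for $i\neq0$ because $u$ is a highest weight vector. By Lemma \ref{l.e}, we have $[f_i,e_0]=0$ for $i\neq0$, and $\ft$ acts on $e_0$ and $f_0$ by opposite characters. So the Chevalley relations of $\Gamma$ hold.

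\smallskip
{\em Step 1. All $\ad e_i$ and $\ad f_i$ are locally nilpotent.} It suffices to check this on the generators $e,u,\fb$ of $\fq$. For $i\neq0$ it is clear. Also $[u,[u,\fb]]\subset[u,T_u]=0$. It remains to treat the action of $\ad e$ on $\fb$. We show by induction on $c\geq-1$ that
$$(\ad e)^{c+2}\xi=0\qquad\mbox{for }\xi\in\fb^{(-c)}.$$
For $c=-1,0$, this follows from Lemma \ref{l.e}. Let $c\geq1$ and put $x=(\ad e)^{c+1}\xi$. Since $[u,\xi]=0$ and $\xi$ has weight $-c$, the relations of $\fsl_2$ give $[u,x]=0$. For $w\in W$, we have
$$[w,x]=(\ad e)^{c+1}[w,\xi]=0$$
by induction. So $x$ commutes with $V=\sum_kW^ku$, and $x=0$ by Lemma \ref{l.local} (i).

The Serre relations follow from Step 1. Hence the $e_i,f_i$ generate a graded subalgebra $\fl\cong\fl(\Gamma)$, and $\fq$ is an integrable $\fl$-module. As $\Gamma$ is of finite type, $\fq$ is a sum of finite-dimensional $\fl$-modules.

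\smallskip
{\em Step 2. The ideal of $\fq$ generated by $\fv$ is nilpotent.} Put
$$F^0\fb=\fb,\qquad F^1\fb=\fv,\qquad F^{j+1}\fb=[\fv,F^j\fb]\quad(j\geq1).$$
Let $F^jV$ be the span of the vectors
\begin{equation}\label{eq.words}
\xi_1\cdots\xi_ku,\qquad\xi_a\in F^{j_a}\fb,\quad j_1+\cdots+j_k\geq j.
\end{equation}
This filtration is finite, because $F^jV\subset\fv^jV$. Each $F^j\fb$ is stable under $\ad h$, so we may take the $\xi_a$ to be weight vectors. Commuting two factors does not lower the sum in \eqref{eq.words}, so we may move those of weight $\leq0$ to the right. Such a factor multiplies $u$ by a scalar, and the scalar is zero if the factor lies in $\fv$. Therefore $F^jV$ is spanned by the vectors \eqref{eq.words} with all $\xi_a\in W$. The definition of $e$ now gives $e(F^jV)\subset F^j\fb$. By Remark \ref{r.filtration} we obtain a finite filtration of the local part, and Lemma \ref{l.local} (iii) applies.

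\smallskip
To conclude, let $M$ be the $\fl$-submodule of $\fq$ generated by $\fv$. It is finite-dimensional by Step 1. By Step 2, the subalgebra $\fr$ generated by $M$ is nilpotent, hence finite-dimensional. It is normalized by the subalgebra $\fl+\ft$. Thus $\fl+\ft+\fr$ is a subalgebra containing $e$, $u$ and $\fb$, so it is all of $\fq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.simple}]
Propositions \ref{p.Levi} and \ref{p.subdiagram} give (i). Proposition \ref{p.existence} and Lemma \ref{l.local} (ii) give (ii).
\end{proof}

\section{Prolongations which are not effective}\label{s.noneff}

\begin{lemma}\label{l.radical}
If $u\in\wS$ is a nonsingular point and $\xi\in\fa$ annihilates $T_u$, then $\xi\in\fu$.
\end{lemma}

\begin{proof}
Let $\fa_u$ be the annihilator of $u$ in $\fa$, and let $\fk\subset\fa_u$ be the ideal annihilating $T_u$. Both are algebraic. A torus which fixes $u$ and acts trivially on $T_u$ acts trivially on $\wS$, so $\fk$ consists of nilpotent elements. From $\fa u\subset T_u$ we get $[\fk,\fa]\subset\fa_u$.

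Suppose that $\xi\in\fk\setminus\fu$. Choose $\eta\in\fa$ such that $\xi,[\xi,\eta],\eta$ map to an $\fsl_2$-triple in $\fa/\fu$. The semisimple part $H$ of $[\xi,\eta]$ lies in $\fa_u$. Replace $\xi$ and $\eta$ by their components of eigenvalues $2$ and $-2$ under $\ad H$. This does not change their images in $\fa/\fu$, and we still have $\xi\in\fk$.

On each $\fu^jV/\fu^{j+1}V$, the element $\xi$ is injective on the $(-2)$-eigenspace of $H$. So the same is true on $V$. The vector $\eta u\in T_u$ lies in this eigenspace and is killed by $\xi$. Hence $\eta\in\fa_u$, and $[\xi,\eta]\in\fk$ is nilpotent. But its image in $\fa/\fu$ is semisimple and nonzero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.all}]
Let $\sA_0$ be the $\fa$-module of linear maps $A:V\to\fu$ with $A_uT_u=0$ for general $u\in\wS$. Differentiating $A_uu=0$ shows that $\sA_0\subset\sA$.

Suppose that $0\neq A\in\fg_1$. If $A$ is effective, then $S$ is Euler-symmetric by Theorem \ref{t.main}. Otherwise $\lambda=0$ in Lemma \ref{l.lambda}, so $A_uT_u=0$ for general $u$. Then $A\in\sA_0$ by Lemma \ref{l.radical}, since such $u$ span $V$.

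For the converse, we may assume by Theorem \ref{t.main} that $\sA_0\neq0$. The $\fu$-invariants of $\sA_0$ form a nonzero $\fa$-module $B$. Put $\fq=\fq(\fa,B)$. Filter $\fa$ by the lower central series of $F^1\fa=\fu$, and $V$ by $F^jV=\fu^jV$. For $A\in B$ and $\xi\in\fu$, we have $A_{\xi v}=[\xi,A_v]$, so $A(F^jV)\subset F^{j+1}\fa$. Thus $B=F^1B$ in Remark \ref{r.filtration}. By Lemma \ref{l.local} (iii), we have $(\ad B)^c=0$ on $\fq$ for some $c$. By Lemma \ref{l.local} (i), no nonzero element of $\fq_{-k}$ is annihilated by $(\ad B)^{k-1}$. So $\fq_{<0}$ has depth at most $c$, and Lemma \ref{l.local} (ii) gives an adapted $\fn$ with $B\subset\fg_1$.

If $\fu=0$, then $\sA_0=0$, and an Euler-symmetric $S$ is Hermitian symmetric by Notation \ref{n.Levi}. Conversely, the center of a Levi factor of the isotropy group shows that every equivariantly embedded Hermitian symmetric space is Euler-symmetric.
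\end{proof}

\begin{remark}
The second alternative in Theorem \ref{t.all} does occur without the first. Let $S$ be the scroll defined by $L\oplus(L\otimes M)$ over a curve $C$ of positive genus, with $L$ and $M$ of large degree. It is not rational, hence not Euler-symmetric. We have $H^0(L\otimes M)\subset V^*$ and $H^0(M)\subset\fu$. Any section of $(L\otimes M)\boxtimes M$ vanishing twice along the diagonal of $C\times C$ is an element of $\sA_0$.
\end{remark}

\section{Varieties of minimal rational tangents}\label{s.curves}

We use the basic facts on minimal rational curves as in \cite{Hw01}. In particular, a general member of $\sK$ is immersed, and the tangent map $\sK_x\dashrightarrow\sC_x$ is generically finite for general $x$.

\begin{proof}[Proof of Theorem \ref{t.global} (i)]
The flow of an element of $\ff^1_x$ fixes $\sC_x$ pointwise, so it preserves each member of $\sK_x$. Take a general member $\ell$ of $\sK$ and general points $x,y\in\ell$. By assumption, there are $\xi\in\ff^1_x$ and $\eta\in\ff^1_y$ which are nonzero on $\ell$. They are tangent to $\ell$, with double zeros at $x$ and $y$ respectively. After rescaling, they are $t^2\partial_t$ and $\partial_t$ in a coordinate $t$ on the normalization of $\ell$ centered at $x$. In particular, $\eta(x)$ spans $T_x\ell$. So $D$ is tangent to the general orbits of $\Aut^0(X)$. As $D$ is bracket-generating, $x$ lies in an open orbit.

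Give $\ff=H^0(X,TX)$ the usual weighted filtration at $x$ (\cite{Ta}). The term $\ff^0$ is the isotropy algebra, the negative terms are the preimages of the weak derived flag of $D$, and
$$\ff^k=\{\zeta\in\ff^{k-1}\mid[\zeta,\ff^{-1}]\subset\ff^{k-1}\}\qquad(k\geq1).$$
Then $\ff^1=\ff^1_x$. The negative part of $\gr\ff$ is the symbol algebra $\fn$ of $D$ at $x$, and $\gr_0\ff$ preserves $\sC_x$. Thus $\gr\ff\subset\fg:=\fg(\fn,\sC_x)$. By \cite[Proposition 10]{HM98}, the Frobenius bracket of $D$ vanishes on the tangent lines of $\sC_x$, so $\fn$ is adapted to $\sC_x$. Since $[[t^2\partial_t,\partial_t],\partial_t]=2\partial_t$, an element of $\ff^1$ is effective if and only if its class in $\fg_1$ is. The first assertion now follows from Theorem \ref{t.main}.

By Theorem \ref{t.simple} (i), the codimension in the second assertion is at most $\dim\fl_1=\dim\fl_{-1}\leq\dim D_x$, where $\fl=\fl(\Gamma)$. Suppose that equality holds. Then $\fj_{-1}=0$, which forces $\fj=0$. So $\gr\ff$ contains $\fl_{\pm1}$ and is equal to $\fl$. A lift of the grading element to $\ff^0$ splits the filtration of $\ff$ by its eigenspaces. Hence $\ff\cong\fl$, and $\ff^0$ is the parabolic subalgebra of $\alpha_0$. The open orbit is then compact and equal to $X$. The root $\alpha_0$ is long by Definition \ref{d.diagram}, since the nodes defining Hermitian symmetric spaces are long in their components.
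\end{proof}

For the converse, we first add a divisor at infinity to a Carnot group.

\begin{lemma}\label{l.partial}
Let $S$ be nonsingular of dimension $p$, let $\fn$ be adapted to $S$, and let $N=\exp\fn$. Let $Y\to S$ be the $\BP^1$-bundle obtained by adding a section $Y_\infty$ to the total space of $\sO_S(-1)$. Then $N$ is the complement of a prime divisor $E$ in a nonsingular quasi-projective variety $X^o$ with the following properties.
\begin{itemize}
\item[(i)] The line bundle $\sO(E)$ is ample, and $-K_{X^o}\sim(p+2)E$.
\item[(ii)] The map $(g,v)\mapsto g\exp(v)$ extends to a smooth surjective morphism $\varphi:N\times Y\to X^o$ with $\varphi^*E=N\times Y_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Blow up $\BP(V\oplus\C)$ along $S\subset\BP V$ and remove the strict transform of $\BP V$. We obtain a variety $V^o=V\cup E_0$, where $E_0\to S$ is an affine bundle whose fibers $V/T_u$ are orbits of the translation group $V$. On $V^o$, the hyperplane class is equivalent to $E_0$. Hence $\sO(E_0)$ is ample and $-K_{V^o}\sim(p+2)E_0$. The natural map from $Y$ to the cone over $S$ lifts to $V^o$. Near $Y_\infty$, the lift is an embedding which meets $E_0$ transversally along a section of $E_0\to S$.

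Put $N'=[N,N]$, so that $N/N'=V$, and $Z=N\times Y$. By the above, translation gives a smooth surjective morphism $Z\to V^o$. We extend the principal $N'$-bundle $N\to V$ to $V^o$ by descent along this morphism. Over $V$, the pullback of the bundle is trivialized by $\varphi$, with cocycle
$$c\big((g_1,v_1),(g_2,v_2)\big)=g_1\exp(v_1)\exp(-v_2)g_2^{-1}\in N'.$$
We need to show that $c$ is regular on the whole of $Z\times_{V^o}Z$. This scheme is smooth, so it suffices to show that $c$ is locally bounded.

Near a point lying over $E_0$, the elements $g_1,g_2$ are bounded, and $v_1,v_2\in\wS$ are large with $v_1-v_2$ bounded. Since $\wS$ is a cone over a compact manifold, $v_2$ can be joined to $v_1$ by a path $\gamma$ in $\wS\setminus\{0\}$ of length at most $2|v_1-v_2|$. As $\fn$ is adapted, $[\gamma,\gamma']=0$. So the right logarithmic derivative of $\exp\gamma$ is $\gamma'$. It follows that $\exp(v_1)\exp(-v_2)$ stays at bounded distance from the identity in a right-invariant metric on $N$. Thus $c$ is locally bounded.

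Let $X^o\to V^o$ be the resulting principal bundle, and let $E$ be the preimage of $E_0$. This morphism is affine and its relative tangent bundle is trivial, which gives (i). By construction, $\varphi$ extends to an $N'$-equivariant lift of $Z\to V^o$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.global} (ii)]
Let $\fq=\fsl_2\ltimes\fr$ be as in Proposition \ref{p.model}, and apply Lemma \ref{l.partial} to $\fn=\fq_{<0}$. Put $R=\exp\fr$ and $G={\rm SL}_2\ltimes R$. Let $P\subset G$ be the connected closed subgroup with Lie algebra $\C e\oplus\C h\oplus W$, and let $o\in G/P$ be the base point. There is an equivariant fibration $G/P\to\BP^1$ whose fibers are $R$-orbits. Since $R=\exp(\fr_{<0})\exp(W)$, the orbit map identifies $N$ with the complement of one fiber $F$.

We claim that a function $f\in\C[N]$ has the same pole order along $F$ as along $E$. The curve $t\mapsto\exp(tu)o$ is the orbit ${\rm SL}_2\cdot o$, and it meets $F$ transversally at $t=\infty$. Its translate by $gq$, for $g\in N$ and $q\in\exp(\C h)\exp(W)$, is the curve
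$$t\mapsto g\exp(tv)o,\qquad v=qu.$$
These translations preserve $F$, the points at $t=\infty$ cover $F$, and the vectors $v$ are dense in $\wS$. So the pole order of $f$ along $F$ is the degree in $t$ of $f(g\exp(tv))$ for general $(g,v)\in N\times\wS$. By Lemma \ref{l.partial} (ii), this is also the pole order along $E$, as claimed.

Therefore $H^0(X^o,\sO(kE))=H^0(G/P,\sO(kF))$ for all $k\geq0$. The right-hand side is a rational $G$-module, because $\sO(F)$ is the pullback of $\sO_{\BP^1}(1)$. By Lemma \ref{l.partial} (i), for some $k$ it has a finite-dimensional submodule $U$ which defines a locally closed embedding $X^o\subset\BP U^*$. The closure of $X^o$ is also the closure of the image of $G/P$, so it is $G$-stable. Let $X$ be a projective $G$-equivariant resolution of this closure which is an isomorphism over $X^o$.

The images under $\varphi$ of the fibers of $N\times Y\to N\times S$ are rational curves on $X$. By Lemma \ref{l.partial}, they are free and of anticanonical degree $p+2$. They form a family of dimension $\dim X+p-1$, so they are dense in a component $\sK$ of the space of rational curves. Those through a point $x\in N$ are the closures of $x\exp(\C v)$, $[v]\in S$, and they form a projective family. For general $x$, this family is dense in $\sK_x$, hence equal to it. Thus $\sK$ is a family of minimal rational curves, and $\sC_x$ is the left translate of $S$. The symbol algebra of $D$ is $\fn$, which has depth $r-1$.

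A general member of $\sK$ is a translate of ${\rm SL}_2\cdot o$. The vector field of $e$ vanishes at $o$. Its linear part annihilates $D_o=V$, because $[e,V]\subset\fq_0$, and it is nonzero on ${\rm SL}_2\cdot o$. Translating by $N$, we obtain an effective element of $\ff^1_x$ for every $x\in N$.
\end{proof}

\end{document}
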